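\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb N}
\def\m{\mathcal M}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\w{\mathbb W}
\def\lip{{\rm Lip}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\begin{document}
\title[Typical periodic optimization by pumping]
{Typical periodic optimization for shift spaces: A direct proof by pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Jenkinson, Xu \& Zhang showed that on an arbitrary shift space, a typical
Lipschitz function is maximized either by a single periodic orbit or only by measures
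on the Markov boundary. In particular, sofic shifts have typical periodic optimization.
We give a short, self-contained proof. It needs neither Baire's theorem nor Contreras'
theorem for shifts of finite type, and recovers the latter as a special case.
The Ma\~n\'e cohomology lemma, which fails in this setting, is replaced by the pumping
lemma of automata theory. The perturbation obtained is explicit: it is a small multiple
of the distance to a periodic orbit.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Let $X$ be a one-sided shift space over a finite alphabet, with shift map $\sigma$, and
write $\m(X,\sigma)$ for its set of invariant Borel probability measures. A measure
$\mu\in\m(X,\sigma)$ is \emph{maximizing} for a Lipschitz function $f\in\lip(X)$ if
\[
\int f\,d\mu=\beta(f):=\max_{\nu\in\m(X,\sigma)}\int f\,d\nu .
\]
Each periodic orbit $\cO$ carries exactly one invariant probability measure $\mu_\cO$.
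Consider the functions having some $\mu_\cO$ as their only maximizing measure, and let
$P(X)$ be the interior of this set in $\lip(X)$. One says that $X$ has
\emph{typical periodic optimization (TPO)} if $P(X)$ is dense.

The expectation that optimal orbits are usually periodic goes back to Hunt \& Ott
\cite{HO96} and Yuan \& Hunt \cite{YH99} (see the survey \cite{Jen19}).
For shifts of finite type, TPO is a theorem of Contreras \cite{Con16}. A second proof
was found by Huang, Lian, Ma, Xu \& Zhang \cite{HLMXZ} (see also \cite{Boc19}), and a
probabilistic counterpart by Hao, Koval \& Li \cite{HKL}.
General shift spaces were treated by Huang, Jenkinson, Xu \& Zhang \cite{HJXZ}, who
traced every failure of TPO to Thomsen's \emph{Markov boundary} $\partial_MX$.
Writing $\lip_\partial(X)$ for the set of Lipschitz functions with a maximizing measure
supported in $\partial_MX$, their main result on shift spaces
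\cite[Thm.~9.13, Lem.~9.9]{HJXZ} reads:

\begin{thm}[Periodic or boundary optimization]\label{main}
For every shift space $X$, the open set $P(X)\cup\inte\lip_\partial(X)$ is dense in
$\lip(X)$. If $f\in\inte\lip_\partial(X)$, then all maximizing measures of $f$ are
supported in $\partial_MX$.
\end{thm}

The second alternative cannot be dropped, as examples in \cite{HJXZ,HJXZbeta} show,
but it can often be controlled:

\begin{thm}\label{tpo}
Each of the following conditions implies that $X$ has TPO:
\begin{itemize}
\item[(a)] $X$ is sofic;
\item[(b)] $\lip_\partial(X)$ has empty interior;
\item[(c)] $\partial_MX$ has TPO.
\end{itemize}
\end{thm}

Parts (a) and (c) are Theorems 1.1 and 1.3 of \cite{HJXZ}. Iterating (c) shows that it
is enough for some $\partial_M^nX$ to satisfy (a) or (b). This gives their Theorems 1.5
and 1.7, on eventually sofic and eventually fragile shifts, and their Theorem 1.4 on
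$S$-gap shifts, whose boundary is at most a fixed point.

In \cite{HJXZ} these results are reduced to Contreras' theorem. The reduction develops a
theory of maximizing sets, invokes a subordination theorem of Morris \cite{Mor07},
constructs a countable family of shifts of finite type inside $X$, and then applies an
abstract structural theorem based on Baire category. (The same scheme is carried over to
almost additive potentials in \cite{ZCZ}.) The reason for the detour is that the
perturbation arguments of \cite{Con16,HLMXZ} begin with a Ma\~n\'e lemma, which provides a
Lipschitz $\phi$ with $f+\phi-\phi\circ\sigma\le\beta(f)$, and such a $\phi$ need not exist
even if $X$ is sofic \cite[Rem.~9.12]{HJXZ}.

The purpose of this article is to show that one can instead perturb directly on $X$.
Theorems \ref{main} and \ref{tpo} follow in a few lines from a more precise statement:

\begin{thm}\label{explicit}
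Let $X$ be a shift space, $f\in\lip(X)\setminus\lip_\partial(X)$, and $\epsilon>0$.
There is a periodic orbit $\cO\subseteq X$ such that $f-\epsilon\,d(\cdot,\cO)$ lies in
$P(X)$ and has maximizing measure $\mu_\cO$.
\end{thm}

The idea is as follows. We find an orbit $\cO$ whose \emph{action}, the amount by which
it falls short of $\beta(f)$ over one period, is much smaller than the distance between
any two of its points. A competing orbit that moves away from $\cO$ once every few periods
then loses more through the penalty $\epsilon\,d(\cdot,\cO)$ than it can gain from $f$.
Any other competitor can be turned into one of this kind by deleting whole periods of
$\cO$, at negligible cost. Away from the Markov boundary such deletions are allowed in
$X$, by the pigeonhole argument behind the pumping lemma for finite automata \cite{RS59}.

This use of pumping is the main new ingredient, and several others are borrowed.
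The comparison of action with separation comes from \cite{YH99,QS12,Con16,HLMXZ}.
Minimax sets, and the choice of a word with minimal follower set, come from
\cite[Lems.~3.4, 3.6, 8.20]{HJXZ}. The auxiliary function in Lemma \ref{returns} is in the
spirit of \cite{Mor07}. Lemma \ref{girth} is due to Bressaud \& Quas \cite{BQ07},
Proposition \ref{goodorbit} condenses the halving procedure of \cite{HLMXZ}, and
Lemma \ref{locking} is known from \cite{YH99,BZ}. Everything we need from these sources is
proved below. Theorems \ref{main} and \ref{explicit} rely only on textbook ergodic theory,
and Theorem \ref{tpo}(c) also uses McShane's extension theorem. We do not revisit the
examples constructed in \cite{HJXZ}.

Section \ref{prelim} fixes notation. Section \ref{minimax} studies the support of a
well-chosen maximizing measure, and Section \ref{action} finds the orbit $\cO$ near it.
Section \ref{pumping} contains the pumping argument. The three theorems are deduced in
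Section \ref{conclusion}, which ends with remarks on two-sided shifts and on the abstract
structural theorem.

\section{Preliminaries}\label{prelim}

\begin{notation}[Words and distances]
Fix a finite alphabet $A$, a non-empty closed set $X\subseteq A^\N$ with $\sigma(X)=X$,
and any $\alpha\in(0,1)$. Put $d(x,y)=\alpha^n$, where $n$ is the length of the longest
common prefix of $x$ and $y$. The norm on $\lip(X)$ is $\max|f|+|f|_\lip$, where
$|f|_\lip$ is the least Lipschitz constant. We write $x_{[i,j]}=x_i\cdots x_j$ and
$S_nf=\sum_{i=0}^{n-1}f\circ\sigma^i$. The set of words appearing in $X$ is $\w(X)$, those
of length $n$ form $\w_n(X)$, and $[v]$ is the set of points of $X$ with prefix $v$.
For a non-empty word $b$ let $b^\infty=bbb\cdots$. Then
\begin{equation}\label{periodic}
d(y,by)=d(y,b^\infty)\qquad\text{for all }y\in A^\N,
\end{equation}
since each side is at most $\alpha^n$ exactly when $y_{[1,n]}$ is a prefix of $b^\infty$.
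\end{notation}

\begin{notation}[Follower sets]
For $t\in\w(X)$ let $F(t)=\{s: ts\in\w(X)\}$. Clearly $F(at)\subseteq F(t)$ whenever
$at\in\w(X)$, and
\begin{equation}\label{follow}
F(t)=F(t')\text{ and }s\in F(t)\quad\Longrightarrow\quad F(ts)=F(t's).
\end{equation}
The shift $X$ is \emph{sofic} if it has only finitely many follower sets $F(t)$.
The \emph{Markov boundary} $\partial_MX$ consists of those $x\in X$ such that the
collection $\{F(tv):tv\in\w(X)\}$ is infinite for every non-empty word $v$ appearing in
$x$. It is a subshift \cite[Lem.~2.1]{Tho06}, and is evidently empty if $X$ is sofic.
\end{notation}

\begin{notation}[Action]
Until the end of Section \ref{pumping} we fix $f\in\lip(X)\setminus\lip_\partial(X)$,
normalised so that $\beta(f)=0$, and set $C=\frac{\alpha}{1-\alpha}|f|_\lip$.
If $u^\infty\in X$, the \emph{action} of the word $u$ is
\[
c(u):=-S_{|u|}f(u^\infty)\ge0 .
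\]
\end{notation}

Limits of empirical measures along longer and longer orbit segments are invariant, so
$\beta(f)=0$ gives
\begin{equation}\label{sublinear}
M_n:=\max_{0\le j\le n}\,\max_{z\in X}S_jf(z)=o(n).
\end{equation}

\begin{lem}\label{distortion}
\begin{itemize}
\item[(a)] If $ax,ay\in X$, then $|S_{|a|}f(ax)-S_{|a|}f(ay)|\le C\,d(x,y)$.
\item[(b)] If $by,b^\infty\in X$, then $|S_{|b|}f(by)+c(b)|\le C\,d(y,by)$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), sum the bounds $|f|_\lip\,\alpha^{|a|-i}d(x,y)$ over $0\le i<|a|$.
For (b), apply (a) to $by$ and $bb^\infty$, and use \eqref{periodic}.
\end{proof}

\section{Minimax sets and stable words}\label{minimax}

Consider the closed subsets of $X$ that have full measure for some maximizing measure.
The intersection of a chain of such sets is again one, by weak$^*$ compactness, so Zorn's
lemma provides a minimal one, $Y$ (a \emph{minimax set} in the language of \cite{HJXZ}).
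Every maximizing measure carried by $Y$ has support equal to $Y$. By ergodic decomposition
we can fix such a measure $\mu$ that is ergodic. Thus $Y$ is a subshift, and
$Y\not\subseteq\partial_MX$ because $f\notin\lip_\partial(X)$. We also fix a point $x\in Y$
whose orbit visits $[v]$ infinitely often for each $v\in\w(Y)$, as $\mu$-almost every
point does.

\begin{defn}
A non-empty word $v\in\w(Y)$ is \emph{stable} if $F(tv)=F(v)$ whenever $tv\in\w(Y)$.
Here, as everywhere, follower sets are taken in $X$.
\end{defn}

\begin{lem}\label{word}
There is a stable word $w$ such that $D:=\#\{F(tw):tw\in\w(X)\}$ is finite.
Every word of $Y$ containing $w$ is stable.
\end{lem}
\begin{proof}
As $Y\not\subseteq\partial_MX$, some non-empty $w_0\in\w(Y)$ has only finitely many sets
$F(tw_0)$. Among the words of $Y$ ending in $w_0$, choose $w$ with $F(w)$ minimal under
inclusion. Then $D<\infty$, and $w$ is stable since $F(tw)\subseteq F(w)$.
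If $v=v'wv''$ and $tv\in\w(Y)$, then $F(tv'w)=F(w)=F(v'w)$, so $F(tv)=F(v)$ by
\eqref{follow}.
\end{proof}

We fix $w$ and $D$ from now on. Words of $Y$ can be glued along stable overlaps:

\begin{lem}\label{glue}
Let $z\in A^\N$ and $j,n\in\N$. Suppose that for each $k\ge1$ the word
$z_{[(k-1)j+1,\,kj+n]}$ lies in $\w(Y)$, and that its length-$n$ suffix $v_k$ is stable.
Then $z\in X$.
\end{lem}
\begin{proof}
We show by induction that $t_k:=z_{[1,kj+n]}$ lies in $\w(X)$ and has $F(t_k)=F(v_k)$.
For $k=1$ this is the stability of $v_1$. Write $t_{k+1}=t_ks$. Then $v_ks\in\w(Y)$, so
$s\in F(v_k)=F(t_k)$, that is, $t_{k+1}\in\w(X)$. Moreover
$F(t_{k+1})=F(v_ks)=F(v_{k+1})$, by \eqref{follow} and the stability of $v_{k+1}$.
\end{proof}

It follows that Birkhoff sums between visits to a stable word are small.

\begin{lem}\label{returns}
If $v$ is stable, and $y$ and $\sigma^jy$ both lie in $Y\cap[v]$, then
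$|S_jf(y)|\le C\alpha^{|v|}$.
\end{lem}
\begin{proof}
Assume $j\ge1$ and put $b=y_{[1,j]}$. By \eqref{periodic}, the word $bv\in\w(Y)$ is a
prefix of $b^\infty$, so Lemma \ref{glue}, with $n=|v|$, gives $b^\infty\in X$.
Since $c(b)\ge0$, Lemma \ref{distortion}(b) yields $S_jf(y)\le C\alpha^{|v|}$.

For the lower bound define, on $Y$,
\[
U(y):=\sup\{S_qf(y): q\ge0,\ \sigma^qy\in[v]\}.
\]
By the upper bound, $0\le U\le C\alpha^{|v|}$ on $Y\cap[v]$, and $U$ is finite at every
point whose orbit visits $[v]$, hence $\mu$-almost everywhere. The function
$\Delta:=U-f-U\circ\sigma$ is non-negative, and
\[
S_j\Delta(y)=U(y)-U(\sigma^jy)-S_jf(y).
\]
For almost every $y$, the right side is $o(j)$ along the infinitely many $j$ with
$\sigma^jy\in[v]$, because $\int f\,d\mu=0$. The ergodic theorem therefore gives
$\int\Delta\,d\mu=0$, so $\Delta=0$ almost everywhere. Hence
$S_jf=U-U\circ\sigma^j\ge-C\alpha^{|v|}$ almost everywhere on the clopen set
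$[v]\cap\sigma^{-j}[v]$. As $S_jf$ is continuous and $\mu$ has support $Y$, the bound
$S_jf\ge-C\alpha^{|v|}$ holds at every point of $Y$ in that set.
\end{proof}

\begin{lem}\label{gaps}
There exists $N\in\N$ such that every word in $\w_N(Y)$ contains $w$.
\end{lem}
\begin{proof}
Every word of $Y$ appears infinitely often in $x$, so it suffices to bound the times
between successive visits of $x$ to $[w]$. By Lemma \ref{returns}, the sum of $f$ from one
visit to the next has modulus at most $C$. If the times were unbounded, the empirical
measures of these segments would accumulate at an invariant measure $\nu$ on $Y$ with
$\int f\,d\nu=0$ and $\nu([w])=0$. This contradicts the minimality of $Y$.
\end{proof}

\section{Periodic orbits of small action}\label{action}

\begin{notation}
Let $\cU$ be the set of non-empty words $u$ such that all length-$(N+1)$ words in
$u^\infty$ belong to $\w(Y)$.
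\end{notation}

If $u\in\cU$, then $w$ appears in $u^\infty$, and $u^\infty\in X$ by Lemma \ref{glue} with
$j=1$ and $n=N$. Permuting $u$ cyclically affects neither $c(u)$ nor membership of $\cU$.
Short members of $\cU$ that stay close to $Y$ are supplied by a counting argument.

\begin{lem}[Bressaud \& Quas]\label{girth}
Form the directed graph on $\w_n(Y)$ with an edge $v\to v'$ whenever $vv'\in\w(Y)$.
The length $\ell_n$ of its shortest cycle satisfies $\log\ell_n=o(n)$.
\end{lem}
\begin{proof}
Cycles exist, since each vertex has an outgoing edge. Recall that the entropy of $Y$ is
$h=\lim\frac1n\log|\w_n(Y)|=\inf\frac1n\log|\w_n(Y)|$.
Suppose $r:=\ell_n-1\ge1$. No set of at most $r$ vertices contains a cycle. So a walk
$v_1\to\dots\to v_r$ has distinct vertices, and it is determined by its set of vertices:
two walks meeting a pair of vertices in opposite orders would create a cycle within that
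set. Distinct words of $\w_{nr}(Y)$ give distinct walks, so
\[
e^{nrh}\le|\w_{nr}(Y)|\le\binom{|\w_n(Y)|}{r}\le\Bigl(\frac{e\,|\w_n(Y)|}{r}\Bigr)^{r}.
\]
Thus $r\le e^{1-nh}|\w_n(Y)|=e^{o(n)}$.
\end{proof}

\begin{lem}\label{small}
For every $k\in\N$ we have $\inf_{u\in\cU}|u|^kc(u)=0$.
\end{lem}
\begin{proof}
Let $n\ge N$, so that every $v\in\w_n(Y)$ is stable. For each such $v$ choose one time $i$
with $\sigma^ix\in[v]$, and put $\Phi(v)=S_if(x)$. By Lemma \ref{returns}, any other choice
changes this value by at most $C\alpha^n$. Given an edge $v\to v'$, take $i$ with
$\sigma^ix\in[vv']$. Then $S_nf(\sigma^ix)=S_{i+n}f(x)-S_if(x)$ is within $2C\alpha^n$ of
$\Phi(v')-\Phi(v)$, so Lemma \ref{distortion}(a) gives
\[
|S_nf(z)-\Phi(v')+\Phi(v)|\le3C\alpha^n\qquad\text{for all }z\in[vv'].
\]
Let $u=v_1\cdots v_{\ell_n}$ be the concatenation of the vertices of a shortest cycle.
Then $u\in\cU$, since $n\ge N$. Summing around the cycle cancels the values of $\Phi$, and
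leaves $c(u)\le3C\ell_n\alpha^n$. By Lemma \ref{girth},
$|u|^kc(u)\le3Cn^k\ell_n^{k+1}\alpha^n\to0$.
\end{proof}

\begin{defn}
A word $u$ is \emph{$m$-separated} if the sequences $\sigma^i(u^\infty)$, $0\le i<|u|$,
have pairwise distinct prefixes of length $m$.
\end{defn}

\begin{prop}\label{goodorbit}
For every $\eta>0$ there exist $m\in\N$ and an $m$-separated word $u\in\cU$ with
$c(u)\le\eta\alpha^m$.
\end{prop}
\begin{proof}
Choose $k\in\N$ with $2C\le(2^k-1)\alpha\eta$. By Lemma \ref{small} there is a shortest
word $u\in\cU$ satisfying $|u|^kc(u)\le\eta\alpha^N$. It is not a power of a shorter word,
so there is a least $m\ge N$ for which it is $m$-separated. If $m=N$ we are done.

Otherwise, after a cyclic permutation, $u=ab$ with $1\le|a|\le|b|$, where $z=(ab)^\infty$
and $z'=(ba)^\infty$ satisfy $d(z,z')\le\alpha^{m-1}\le\alpha^N$. Since $z=az'$, the
identity \eqref{periodic} shows that $z$ and $a^\infty$ share their first $|a|+N$ symbols.
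Hence $a\in\cU$, and likewise $b\in\cU$. By Lemma \ref{distortion}(b),
\[
c(u)=-S_{|a|}f(az')-S_{|b|}f(bz)\ge c(a)+c(b)-2C\alpha^{m-1}.
\]
Now $c(b)\ge0$. Also $|a|^kc(a)>|u|^kc(u)$ by the choice of $u$, so $c(a)\ge2^kc(u)$.
Therefore $(2^k-1)c(u)\le2C\alpha^{m-1}\le(2^k-1)\eta\alpha^m$.
\end{proof}

\section{Pumping}\label{pumping}

\begin{notation}
Given $\epsilon>0$, choose $L\in\N$ with $4C\alpha^L\le\epsilon$, and put $K=|w|+D+L$.
By Proposition \ref{goodorbit}, fix $m$ and an $m$-separated word $u\in\cU$ with
$c(u)\le\epsilon\alpha^m/(2K)$, so that
\begin{equation}\label{budget}
Kc(u)+2C\alpha^{L+m}\le\epsilon\alpha^m .
\end{equation}
Let $p=|u|$, let $\cO$ be the orbit of $u^\infty$, and put
$g=f-\int f\,d\mu_\cO=f+c(u)/p$.
\end{notation}

A long stay near $\cO$ can be cut down to fewer than $K$ periods, with almost no effect on
the Birkhoff sums of $g$:

\begin{lem}[Pumping]\label{pump}
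Let $z=ay\in X$, where $y$ shares its first $r+m$ symbols with a point of $\cO$, and
$r\ge Kp$. One can delete from $y_{[1,r]}$ a block $b$ with $r-|b|<Kp$, in such a way that
the resulting sequence $z'$ lies in $X$ and
\[
S_ng(z)\le S_{n-|b|}\,g(z')+2C\alpha^{L+m}\qquad\text{for all }n\ge|a|+r .
\]
\end{lem}
\begin{proof}
An occurrence of $w$ in $y$ ends at some position $q\le p+|w|-1\le p|w|$. Let $J$ be the
largest integer with $q+Jp\le r-L$, and note that $J\ge D$. The words
\[
t_i:=a\,y_{[1,q+ip]},\qquad 0\le i\le J,
\]
all end in $w$, and $t_{i+1}=t_i\tilde u$ for a fixed cyclic permutation $\tilde u$ of $u$.
So the sets $F(t_i)$ take at most $D$ values, and by \eqref{follow} each determines the
next. Hence $F(t_J)=F(t_i)$ for some $i<D$.

Put $b=\tilde u^{J-i}$, write $z=t_ibs$, and let $z'=t_is$. Then $z'\in X$, because
$F(t_ib)=F(t_i)$, and
\[
r-|b|=(r-q-Jp)+q+ip<(L+p)+p|w|+(D-1)p\le Kp .
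\]
The sequence $s$ shares at least $L+m$ initial symbols with $b^\infty$, so
$d(s,bs)\le\alpha^{L+m}$. By Lemma \ref{distortion}(a), passing from $z$ to $z'$ changes
the sum of the first $|t_i|$ terms of $S_ng$ by at most $C\alpha^{L+m}$. By Lemma
\ref{distortion}(b), the $|b|$ deleted terms sum to at most $C\alpha^{L+m}$, as
$c(b)=|b|c(u)/p$. The remaining terms are unchanged.
\end{proof}

\begin{prop}\label{maximizing}
The measure $\mu_\cO$ is maximizing for $f-\epsilon\,d(\cdot,\cO)$.
\end{prop}
\begin{proof}
Fix $z\in X$ and $n\in\N$. Let $E$ be the number of times $0\le i<n$ at which
$d(\sigma^iz,\cO)\ge\alpha^m$. The other times form at most $E+1$ runs of consecutive
integers. At each time $i$ in a run, $\sigma^iz$ shares its first $m+1$ symbols with some
$o_i\in\cO$. If $i+1$ is in the run too, then $\sigma o_i$ and $o_{i+1}$ share their first
$m$ symbols, and so coincide, since $u$ is $m$-separated. Thus if a run starts at $i$ and
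has length $r$, then $\sigma^iz$ shares its first $r+m$ symbols with $o_i$.

Apply Lemma \ref{pump} to each run of length at least $Kp$, from left to right. A deletion
leaves everything to its right intact, so the lemma remains applicable to the later runs.
We end with a point $z'\in X$ and a length $n'\le n$ such that
$n'\le E+(E+1)(Kp-1)<(E+1)Kp$. Using \eqref{sublinear} and \eqref{budget},
\begin{align*}
S_ng(z)&\le S_{n'}f(z')+\frac{n'}{p}\,c(u)+2(E+1)C\alpha^{L+m}\\
&\le M_n+(E+1)\,\epsilon\alpha^m\\
&\le M_n+\epsilon+\epsilon\sum_{i=0}^{n-1}d(\sigma^iz,\cO).
\end{align*}
Integrate this against any $\nu\in\m(X,\sigma)$, divide by $n$, and let $n\to\infty$.
The result is $\int f\,d\nu-\int f\,d\mu_\cO\le\epsilon\int d(\cdot,\cO)\,d\nu$,
which is the assertion.
\end{proof}

\section{Typical periodic optimization}\label{conclusion}

It remains to see that a periodic maximizing measure can be made unique and robust.

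\begin{lem}[Locking]\label{locking}
Suppose a periodic measure $\mu_\cO$ is maximizing for $\phi\in\lip(X)$, and $\epsilon>0$.
Then $\mu_\cO$ is the only maximizing measure of every function sufficiently close to
$\phi-\epsilon\,d(\cdot,\cO)$ in $\lip(X)$.
\end{lem}
\begin{proof}
Let $p=\#\cO$, and let $\pi:X\to\cO$ be a Borel choice of nearest point. By continuity
there is $\rho>0$ such that $\pi(\sigma^iz)=\sigma^i\pi(z)$ whenever $d(z,\cO)<\rho$ and
$0\le i<p$. Take $\psi\in\lip(X)$, with a constant subtracted so that
$\int\psi\,d\mu_\cO=0$. Then $\frac1pS_p(\psi\circ\pi)$ vanishes where $d(\cdot,\cO)<\rho$,
and is at most $|\psi|_\lip\diam X$ elsewhere. Since
$\psi\le\psi\circ\pi+|\psi|_\lip\,d(\cdot,\cO)$, every $\nu\in\m(X,\sigma)$ satisfies
\[
\int\psi\,d\nu\le\Bigl(1+\frac{\diam X}{\rho}\Bigr)|\psi|_\lip\int d(\cdot,\cO)\,d\nu .
\]
The last integral is positive if $\nu\ne\mu_\cO$. So once $|\psi|_\lip$ is small enough,
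$\phi-\epsilon\,d(\cdot,\cO)+\psi$ has strictly smaller integral for every
$\nu\neq\mu_\cO$ than for $\mu_\cO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We may assume $\beta(f)=0$. Apply Proposition \ref{maximizing} and then Lemma
\ref{locking}, each with $\epsilon/2$ in place of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $d(\cdot,\cO)$ has norm at most $2$, Theorem \ref{explicit} shows that
$\overline{P(X)}$ contains the complement of $\lip_\partial(X)$. Being closed, it contains
the complement of $\inte\lip_\partial(X)$. This proves the first assertion.

If $f\in\inte\lip_\partial(X)$, then for small $t>0$ the function
$f+t\,d(\cdot,\partial_MX)$ has a maximizing measure on $\partial_MX$, so
$\beta(f+t\,d(\cdot,\partial_MX))\le\beta(f)$. Hence
$\int d(\cdot,\partial_MX)\,d\nu=0$ for every $f$-maximizing measure $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tpo}]
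Part (b) is immediate from Theorem \ref{main}, and includes (a), since in that case
$\partial_MX$ and $\lip_\partial(X)$ are empty.

For (c) it suffices to show that each $f\in\inte\lip_\partial(X)$ lies in
$\overline{P(X)}$; we argue as in \cite[\S5]{HJXZ}. There is an arbitrarily small
$\psi\in\lip(\partial_MX)$ such that, on the system $\partial_MX$, the function $f+\psi$
has a periodic maximizing measure $\mu_\cO$. By McShane's theorem \cite{McS34} and
truncation, $\psi$ extends to $X$ with the same Lipschitz constant and supremum norm.
For small $\psi$ we have $f+\psi\in\lip_\partial(X)$, so $\mu_\cO$ is maximizing for
$f+\psi$ on all of $X$. Lemma \ref{locking} gives $f+\psi\in\overline{P(X)}$, and hence
$f\in\overline{P(X)}$.
\end{proof}

\begin{rem}[Two-sided shifts]
Theorems \ref{main} and \ref{tpo} pass to two-sided shifts by a variant of Sinai's
classical reduction \cite{Sin72}. Let $\hat X$ be the two-sided shift with the same
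language as $X$, and give it the metric $\alpha^{2\min\{|i|\,:\,x_i\ne y_i\}}$; as $\alpha$
is arbitrary, this covers all the standard metrics. The invariant measures of $\hat X$ and
$X$ correspond, as do the periodic ones and those on the Markov boundary.

Evaluating at a fixed point of each cylinder writes $\phi\in\lip(\hat X)$ as a telescoping
series $\sum_{n\ge0}\phi_n$, where $\phi_n$ depends on the coordinates $-n,\dots,n$ and has
size $O(\alpha^{2n}\|\phi\|)$. So $R\phi:=\sum_n\phi_n\circ\sigma^{n+1}$ defines a bounded
linear map $R:\lip(\hat X)\to\lip(X)$ that preserves integrals against invariant measures.
Expanding in functions of the coordinates $1,\dots,2n+1$, and shifting the other way, gives
a map $R':\lip(X)\to\lip(\hat X)$ with the same properties. The functions $\phi+R'\psi$ and
$R\phi+\psi$ then have the same maximizing measures, and both $\psi\mapsto R'\psi$ and
$\phi\mapsto R\phi$ are continuous. Openness and density of any property of the set of
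maximizing measures therefore transfer in both directions.
\end{rem}

\begin{rem}[The abstract structural theorem]
We have not needed \cite[Thm.~6.10]{HJXZ}, but its authors' Baire argument now takes only
a few lines. Let $T$ be a continuous map of a compact metric space $X$. Let
$Z_0,Z_1,\dots$ be closed invariant sets such that $Z_i$ has TPO for $i\ge1$, and such that
the sets $\lip_{Z_i}$, of functions with a maximizing measure on $Z_i$, cover $\lip(X)$.
These sets are closed, because the maximum ergodic averages over $X$ and over $Z_i$ are
continuous in $f$. So the union of their interiors is dense. The proofs of Lemma
\ref{locking} and Theorem \ref{tpo}(c) apply unchanged to $T$ and $Z_i$, and give
$\inte\lip_{Z_i}\subseteq\overline{P(X)}$ for $i\ge1$. Hence $P(X)\cup\inte\lip_{Z_0}$ is
dense in $\lip(X)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Boc19} J.~Bochi, \emph{Genericity of periodic maximization: proof of Contreras'
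theorem following Huang, Lian, Ma, Xu, and Zhang}, lecture notes, 2019.

\bibitem{BZ} J.~Bochi \& Y.~Zhang, \emph{Note on robustness of periodic measures in ergodic
optimization}, unpublished note.

\bibitem{BQ07} X.~Bressaud \& A.~Quas, \emph{Rate of approximation of minimizing measures},
Nonlinearity \textbf{20} (2007), 845--853.

\bibitem{Con16} G.~Contreras, \emph{Ground states are generically a periodic orbit},
Invent. Math. \textbf{205} (2016), 383--412.

\bibitem{HKL} Z.~Hao, I.~Koval \& Z.~Li, \emph{Prevalence of the periodicity of maximizing
measures}, arXiv:2611.34744.

\bibitem{HJXZ} W.~Huang, O.~Jenkinson, L.~Xu \& Y.~Zhang, \emph{Typical periodic
optimization for dynamical systems: symbolic dynamics}, Invent. Math. \textbf{245} (2026),
1--63; arXiv:2603.07224.

\bibitem{HJXZbeta} W.~Huang, O.~Jenkinson, L.~Xu \& Y.~Zhang, \emph{Beta-shifts without
typical periodic optimization}, arXiv:2610.03619.

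\bibitem{HLMXZ} W.~Huang, Z.~Lian, X.~Ma, L.~Xu \& Y.~Zhang, \emph{Ergodic optimization
theory for a class of typical maps}, J. Eur. Math. Soc., doi:10.4171/JEMS/1652;
arXiv:1904.01915.

\bibitem{HO96} B.~R.~Hunt \& E.~Ott, \emph{Optimal periodic orbits of chaotic systems},
Phys. Rev. Lett. \textbf{76} (1996), 2254--2257.

\bibitem{Jen19} O.~Jenkinson, \emph{Ergodic optimization in dynamical systems},
Ergodic Theory Dynam. Systems \textbf{39} (2019), 2593--2618.

\bibitem{McS34} E.~J.~McShane, \emph{Extension of range of functions},
Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{Mor07} I.~D.~Morris, \emph{A sufficient condition for the subordination principle
in ergodic optimization}, Bull. Lond. Math. Soc. \textbf{39} (2007), 214--220.

\bibitem{QS12} A.~Quas \& J.~Siefken, \emph{Ergodic optimization of super-continuous
functions on shift spaces}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 2071--2082.

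\bibitem{RS59} M.~O.~Rabin \& D.~Scott, \emph{Finite automata and their decision problems},
IBM J. Res. Develop. \textbf{3} (1959), 114--125.

\bibitem{Sin72} Ya.~G.~Sinai, \emph{Gibbs measures in ergodic theory},
Russian Math. Surveys \textbf{27} (1972), no.~4, 21--69.

\bibitem{Tho06} K.~Thomsen, \emph{On the ergodic theory of synchronized systems},
Ergodic Theory Dynam. Systems \textbf{26} (2006), 1235--1256.

\bibitem{YH99} G.~Yuan \& B.~R.~Hunt, \emph{Optimal orbits of hyperbolic systems},
Nonlinearity \textbf{12} (1999), 1207--1224.

\bibitem{ZCZ} X.~Zhang, E.~Chen \& X.~Zhou, \emph{Maximizing families and typical periodic
optimization for almost additive sequences}, arXiv:2608.29216.

\end{thebibliography}

\end{document}
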